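\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\bd}{\noindent {\sc Proof}.\ \ }

\begin{document}

\title[Commuting diffeomorphisms with an invariant measure]
{Commuting diffeomorphisms of the plane with an invariant probability measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that finitely many commuting orientation preserving $C^1$
diffeomorphisms of the plane have a common fixed point as soon as they
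preserve a probability measure. Nothing is assumed about their behaviour
at infinity. This answers, for diffeomorphisms, a question of B\'eguin,
Le Calvez, Firmo and Miernowski. The main step produces a bounded orbit
for any finitely generated group of measure preserving homeomorphisms
centralizing a measure preserving diffeomorphism which moves the support
of the measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an orientation preserving homeomorphism of $\R^2$, and
$(f_t)$ an isotopy from the identity to $f$. For distinct points $p$ and
$q$, let $W_f(p,q)$ be the variation of the argument of $f_t(p)-f_t(q)$,
measured in full turns. The function $W_f$ is continuous and symmetric,
and a change of isotopy adds an integer constant to it. When $p$ and $q$
are both fixed by $f$, it is an integer, called their {\em linking
number} and denoted by $\lk(p,q)$.

\begin{definition}\label{wild}
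A fixed point $z$ of $f$ is {\em wild} if, for every neighbourhood of
$z$, the linking numbers of the pairs of distinct fixed points in that
neighbourhood are unbounded.
\end{definition}

An isolated fixed point is not wild, and a $C^1$ diffeomorphism has no
wild fixed point (see the Appendix).

By Brouwer's translation theorem, $f$ has a fixed point if it preserves
a nonempty compact set, or more generally a Borel probability measure.
For compact sets, Franks, Handel and Parwani \cite{FHP} extended this to
finitely generated abelian groups of $C^1$ diffeomorphisms, and Rib\'on
\cite{R} to nilpotent ones. B\'eguin, Le Calvez, Firmo and Miernowski
asked whether commuting homeomorphisms which preserve a probability
measure have a common fixed point (\cite{BLFM}, Question 1.6). They
proved that this is so for $C^1$ diffeomorphisms subject to two
conditions at infinity.

\smallskip
(P1) The function $\lk$ is bounded on the set of all pairs of distinct
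fixed points.

(P2) For a fixed point $z_0$, the function $\lk(z_0,\cdot)$ is constant
on the set of fixed points outside some compact set.

\smallskip\noindent
Whether these conditions are needed is the first problem listed in
Section 1.4 of \cite{BLFM}. Both hold if $f$ extends to a $C^1$
diffeomorphism of the sphere. Both fail for a map as simple as the area
preserving twist $(r,\theta)\mapsto(r,\theta+(1-r^2)^{-1})$ of the open
unit disc. Firmo, Le Calvez and Rib\'on \cite{FLR} have treated
nilpotent groups; as far as we know, their results for measures of
unbounded support also keep a global hypothesis of this kind. We show
that no condition is needed.

\begin{theorem}\label{main}
Let $f_1,\ldots,f_n$ be commuting orientation preserving $C^1$
diffeomorphisms of $\R^2$ which preserve a Borel probability measure.
Then they have a common fixed point.
\end{theorem}

We deduce this from \cite{FHP} and the next theorem, in which the group
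need be neither abelian nor smooth.

\begin{theorem}\label{main2}
Let $f$ be an orientation preserving homeomorphism of $\R^2$ whose wild
fixed points form a bounded set, and $\mu$ an $f$-invariant Borel
probability measure with $\mu(\Fix(f))<1$. Let $G$ be a group of
homeomorphisms of $\R^2$ which commute with $f$ and preserve $\mu$.
Assume that $G$ is finitely generated, or that $f$ satisfies {\em (P2)}.
Then $G$ leaves invariant a nonempty compact subset of $\Fix(f)$.
\end{theorem}

Under (P1) and (P2) this is Th\'eor\`eme 1.8 (1) of \cite{BLFM}. The
invariance of $\mu$ under $G$ cannot be dropped, since $f$ may commute
with a translation (\cite{BLFM}, Remarque 1.9). Theorem \ref{main2} is
proved in Section 4, after preparations in Sections 2 and 3. Section 5
contains the proofs of Theorem \ref{main} and of the following
corollaries.

\begin{corollary}\label{c1}
A finitely generated nilpotent group of orientation preserving $C^1$
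diffeomorphisms of $\R^2$ which preserves a probability measure of full
support has a global fixed point.
\end{corollary}

\begin{corollary}\label{c2}
Let a finitely generated nilpotent group act on a surface by $C^1$
diffeomorphisms preserving an area form. Then every invariant open disc
of finite area contains a global fixed point.
\end{corollary}

For arbitrary homeomorphisms the question of \cite{BLFM} is not settled
here. We do not know how to remove the hypothesis on wild fixed points
from Theorem \ref{main2}, and our passage from a compact invariant set
to a fixed point uses differentiability.

\medskip
The method resembles the proof of Matsumoto's Poincar\'e--Birkhoff theorem for a
chain transitive class (\cite{M}, {\bf 3.3}), which builds on Franks
\cite{F}. Cycles winding around an annulus at different rates are
concatenated into one of a prescribed rate, and this forces a fixed
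point of a shifted lift. The jumps in those cycles are small, and so are
the free discs to which Franks' lemma is applied in \cite{BLFM}. We let
a jump cross a disc carrying almost all of $\mu$. Such a disc is far
from free for $f$, but its lifts are free for the shifted lift. If $G$
could carry a pair of fixed points towards infinity, all the rotation of
$\mu$ around the pair would take place in rare and fast excursions out
of the disc. Concatenation would then produce fixed points turning
arbitrarily fast around the original pair, which is impossible when the
pair contains no wild point.

\section{Linking numbers near infinity}

\noindent
{\bf 2.1.} In Sections 2 to 4, $f$ is an orientation preserving
homeomorphism of $\R^2={\mathbb C}$ and $P=\Fix(f)$. Homeomorphisms are
extended to $S^2=\R^2\cup\{\infty\}$, and $\hat P=P\cup\{\infty\}$. For
a function $\psi$ we write $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$.
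The function $\lk$ is locally constant on pairs of distinct points of
$P$. So if there is no wild fixed point, it is bounded on the pairs
contained in any given compact set.

Given distinct points $z,z'\in P$, consider the annulus
$A(z,z')=S^2\setminus\{z,z'\}$. On its universal cover choose a
continuous branch $\theta$ of
$$\frac1{2\pi}\arg\frac{x-z}{x-z'},$$
and let $T$ be the covering transformation with $\theta\circ T=\theta+1$.
Let $\tilde f$ be the lift of $f$ which fixes the points over $\infty$.
Then $\theta\circ\tilde f-\theta$ descends to a continuous function
$\omega_{z,z'}$ on $A(z,z')$, vanishing at $\infty$. We have
\begin{equation}\label{e1}
\omega_{z,z'}(x)=W_f(x,z)-W_f(x,z'),
\end{equation}
because the two sides are continuous, agree modulo 1, and tend to $0$ as
$x\to\infty$. On $P$ they take integer values. Hence, for all $y\in P$
outside a compact set depending on $z$ and $z'$,
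\begin{equation}\label{e2}
\omega_{z,z'}(y)=0,\quad\mbox{that is,}\quad \lk(y,z)=\lk(y,z').
\end{equation}

Let $w$ be an orientation preserving homeomorphism commuting with $f$,
and put $u=w^{-1}(z)$, $u'=w^{-1}(z')$. A lift of
$w:A(u,u')\to A(z,z')$ intertwines the maps $T$ and the maps $\tilde f$
of the two annuli. Therefore
\begin{equation}\label{e3}
\omega_{z,z'}\circ w-\omega_{u,u'}=b\circ f-b
\end{equation}
for a continuous function $b$ on $A(u,u')$. Moreover
$$W_f(w(p),w(q))+W_w(p,q)\quad\mbox{and}\quad W_w(f(p),f(q))+W_f(p,q)$$
are continuous functions on the connected space of pairs $p\neq q$, and
they agree modulo 1. So there is an integer $e(w)$ such that
\begin{equation}\label{e4}
\lk(w(p),w(q))=\lk(p,q)+e(w)\quad\mbox{for all distinct } p,q\in P.
\end{equation}
In particular $w$ preserves the set of wild fixed points, which is
closed.

\medskip
\noindent
{\bf 2.2.} Let $G$ be a group of orientation preserving homeomorphisms
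commuting with $f$. We examine what happens when $P$ is nonempty and all
the $G$-orbits in $P$ are unbounded.

\begin{lemma}\label{escape}
Assume that all the $G$-orbits in $P$ are unbounded. For any
$z,z',y\in P$ and any compact set $K\subset\R^2$, there is $w\in G$ such
that $w^{-1}(z)$, $w^{-1}(z')$ and $w(y)$ lie outside $K$.
\end{lemma}

\bd The only minimal set of $G$ in $\hat P$ is $\{\infty\}$. A minimal
set of the diagonal action on $\hat P^k$ projects onto minimal sets, so
every orbit in $\hat P^k$ has $(\infty,\ldots,\infty)$ in its closure.
Thus for every finite set $Z\subset P$, the set
$$V(Z)=\{v\in G\mid v(Z)\cap K=\emptyset\}$$
is nonempty. Since $V(Z\cup Z')=V(Z)\cap V(Z')$, the closures in
$\hat P$ of the sets $\{v^{-1}(y)\mid v\in V(Z)\}$ have a common point
$y_*$. Choose $h\in G$ with $h(y_*)\notin K$, and take
$Z=\{h^{-1}(z),h^{-1}(z')\}$. There is $v\in V(Z)$ such that $v^{-1}(y)$
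lies in the neighbourhood $\hat P\setminus h^{-1}(K)$ of $y_*$. Then
$w=hv^{-1}$ is as required. \qed

\begin{lemma}\label{euler}
Assume that $f$ has at least two fixed points and no wild one. Then
$e(g)=0$ for every orientation preserving homeomorphism $g$ commuting
with $f$.
\end{lemma}

\bd Suppose $e=e(g)\neq0$. We first find $y\in P$ and integers $n_i$
such that both $g^{n_i}(y)$ and $g^{-n_i}(y)$ tend to $\infty$.

If all the $g$-orbits in $P$ are unbounded, the only minimal set of
$g\times g^{-1}$ in $\hat P^2$ is $\{(\infty,\infty)\}$, and any $y$
will do. Otherwise let $p\in P$ have a bounded orbit. By (\ref{e4}) two
distinct points of $P$ cannot both have bounded orbits, so $g(p)=p$. For
any $y\in P\setminus\{p\}$ we then have $\lk(p,g^n(y))=\lk(p,y)+ne$.
Hence $g^n(y)\to\infty$ as $n\to\pm\infty$.

Now take $n=n_i$ with $i$ large. Using (\ref{e4}) and (\ref{e2}) in two
ways, we get
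\begin{align*}
\lk(y,g^{n+1}(y))&=\lk(g^{-1}(y),g^n(y))+e=\lk(y,g^n(y))+e,\\
\lk(y,g^{n+1}(y))&=\lk(g^{-n}(y),g(y))+ne=\lk(g^{-n}(y),y)+ne
=\lk(y,g^n(y)).
\end{align*}
This contradicts $e\neq0$. \qed

\medskip
The next statement is a weak substitute for (P2). It is the only place
where finite generation enters the proof of Theorem \ref{main2}.

\begin{proposition}\label{weakP2}
Assume that $f$ has no wild fixed point, that $G$ is finitely generated,
and that all the $G$-orbits in $P$ are unbounded. Then for $z_0\in P$,
the function $\lk(z_0,\cdot)$ is constant on some unbounded subset of
$P$.
\end{proposition}

\bd Let $\Sigma$ be a finite symmetric generating set. By Lemma
\ref{euler} and (\ref{e2}), there is a closed disc $\Delta$, with $z_0$
in its interior, such that
$$\lk(z_0,g(y))=\lk(g^{-1}(z_0),y)=\lk(z_0,y)
\quad\mbox{for } g\in\Sigma,\ y\in P\setminus\Delta.$$
Let $y\notin\Delta$ be a point of the orbit of $z_0$. Go from $y$ to
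$z_0$ by applying generators one at a time, and let $y'$ be the point
visited just before the first entry into $\Delta$. Then
$\lk(z_0,y)=\lk(z_0,y')$, and $y'$ belongs to the compact set
$$\Bigl(P\cap\bigcup_{g\in\Sigma}g(\Delta)\Bigr)\setminus{\rm Int}(\Delta).$$
The locally constant function $\lk(z_0,\cdot)$ takes finitely many
values on this set. So it takes finitely many values on the part of the
orbit of $z_0$ outside $\Delta$, which is unbounded. \qed

\section{Rotation around a pair of fixed points}

This section concerns the map $f$ alone. Its aim is the following
proposition, which plays the role of Proposition 2.1 (5) of \cite{BLFM}.
It is important that $z$ and $z'$ are both points of the plane, because
we have no control of the rotation around $\infty$.

\begin{proposition}\label{pair}
Assume that $f$ preserves a Borel probability measure $\mu$ with
$\mu(P)<1$, and that $\lk(z_0,\cdot)$ is constant on an unbounded subset
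of $P$ for some $z_0\in P$. Then there are distinct points $z,z'\in P$,
a compact set $D\subset\R^2\setminus P$, a Borel set $D_0\subset D$ with
$\mu(D_0)>0$, and $a>0$, such that for each $x\in D_0$,
$$S_n\omega_{z,z'}(x)\geq an$$
for all sufficiently large $n$ with $f^n(x)\in D$.
\end{proposition}

\noindent
{\bf 3.1.} We use the existence of maximal isotopies \cite{BCL} and Le
Calvez's foliated version of Brouwer's theorem \cite{L}. A path is called
{\em transverse} to an oriented topological foliation if it locally
crosses the leaves from right to left.

\begin{theorem}[\cite{BCL}, \cite{L}]\label{fol}
Every isotopy from the identity to $f$ is homotopic to an isotopy
$(f_t)$ such that the closed set $F=\bigcap_t\Fix(f_t)$ has the
following properties.
\begin{enumerate}
\item For $y\in P\setminus F$, the loop $t\mapsto f_t(y)$ is not null
homotopic in $\R^2\setminus F$.
\item There is an oriented topological foliation $\FF$ of
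$\R^2\setminus F$ such that, for every $x\notin F$, the path
$t\mapsto f_t(x)$ is homotopic in $\R^2\setminus F$, relative to its
endpoints, to a transverse path.
\end{enumerate}
\end{theorem}

Start from an isotopy for which $\lk(z_0,y)=0$ for an unbounded set of
points $y\in P$. Then {\em $F$ is unbounded}. Otherwise, take a round
disc containing $F$ and the loop $f_t(z_0)$. For a distant $y$ with
$\lk(z_0,y)=0$, the loop $f_t(y)$ would avoid this disc and have winding
number zero around it, contrary to (1).

For a transverse loop $\Lambda$, let $\delta_\Lambda$ be its winding
number, a locally constant function on $S^2\setminus\Lambda$ which
vanishes at $\infty$. Let $N(\Lambda,\varphi)$ be the number of
parameters at which $\Lambda$ meets the leaf $\varphi$. Limit sets of
leaves are taken in $S^2$; they are connected. We recall three standard
facts (see \cite{L}, \cite{LT}).

\smallskip
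(a) In the universal cover of a component of $\R^2\setminus F$, each
leaf is a separating line, and a transverse path meets it at most once.

(b) The function $\delta_\Lambda$ is bounded. Along an oriented leaf it
jumps by one at each crossing with $\Lambda$, always in the same
direction. Hence $\Lambda$ is disjoint from the closed leaves and from
the limit sets of all leaves, and $N(\Lambda,\varphi)$ is the difference
of the values of $\delta_\Lambda$ on the two limit sets of $\varphi$,
with a sign independent of $\Lambda$.

(c) (Poincar\'e--Bendixson) A limit set of a leaf either meets
$F\cup\{\infty\}$ or is a closed leaf. The bounded side of a closed
leaf, or of a simple transverse loop, meets $F$.

\medskip
\noindent
{\bf 3.2.} For each $x\notin F$ choose a transverse path from $x$ to
$f(x)$ as in Theorem \ref{fol}. Concatenating these paths along the
forward orbit of $x$, we obtain a transverse path
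$\gamma_x:[0,\infty)\to\R^2\setminus F$ with $\gamma_x(j)=f^j(x)$. Let
$\RR$ be the set of positively recurrent points in
${\rm supp}(\mu)\setminus P$. It has full measure in $\R^2\setminus P$.

\begin{lemma}\label{close}
Let $x_0\in\RR$, and let $\varphi$ be a leaf met by $\gamma_{x_0}$.
There is a transverse loop $\Lambda_0$ through $x_0$ which meets only
leaves met by $\gamma_{x_0}$. There are also a compact neighbourhood
$D\subset\R^2\setminus P$ of $x_0$ and a number $c>0$ with the following
property. Whenever $x$ and $f^n(x)$ lie in $D$, the path
$\gamma_x|_{[0,n]}$ extends to a transverse loop $\Lambda=\Lambda(x,n)$
such that
\begin{enumerate}
\item $\Lambda$ meets only leaves met by $\gamma_x$ or $\gamma_{x_0}$,
\item $N(\Lambda,\varphi)\geq c\,\#\{0\leq j<n\mid f^j(x)\in D\}-1$, and
\item for distinct $z,z'\in F$, the difference
$\delta_\Lambda(z)-\delta_\Lambda(z')-S_n\omega_{z,z'}(x)$ is bounded
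independently of $x$ and $n$.
\end{enumerate}
\end{lemma}

\bd Lift the isotopy to the universal cover of the component of
$\R^2\setminus F$ containing $x_0$, and call $\hat f$ the resulting lift
of $f$. Let $\psi$ be a leaf met by $\gamma_{x_0}$ before the integer
time $k\geq1$. By (a), a lift of $\psi$ strictly separates
$\hat f^{-1}(\hat x_0)$ from $\hat f^k(\hat x_0)$, where $\hat x_0$ is a
lift of $x_0$. This condition is open. Thus we have the following.

\smallskip
($*$) If $j\geq1$ and $f^j(x)$ is close enough to $x_0$, then
$\gamma_x|_{[j-1,j+k]}$ meets $\psi$.

\smallskip\noindent
Apply ($*$) to the leaf through $x_0$, with $x=x_0$ and a return time
$j\geq2$. We find that $\gamma_{x_0}$ comes back to this leaf at a
positive time. Stop the path there, and slide its last portion along the
leaves until it ends at $x_0$. This gives $\Lambda_0$.

Choose a flow box $[-2,2]^2$ centred at $x_0$ and disjoint from $P$, in
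which the leaves are horizontal and the branch of $\Lambda_0$ through
$x_0$ runs up the vertical axis. Let $D\subset[-1,1]^2$ be a compact
neighbourhood of $x_0$ so small that ($*$) holds for $\psi=\varphi$
whenever $f^j(x)\in D$. To close up $\gamma_x|_{[0,n]}$, go straight
from $f^n(x)$ to $(0,2)$, follow $\Lambda_0$ around to $(0,-2)$, and go
straight to $x$. The resulting loop is transverse and satisfies (1).

Among the visits to $D$ at times $j\in[1,n-k]$, at least one in $k+2$
can be selected so that the intervals $[j-1,j+k]$ are disjoint. This
gives (2) with $c=(k+2)^{-1}$.

Finally, the isotopy fixes $z$ and $z'$. So by (\ref{e1}) the variation
of the argument of $(\,\cdot-z)/(\,\cdot-z')$ along
$\gamma_x|_{[0,n]}$ is $S_n\omega_{z,z'}(x)$ turns. Its variation along
the closing path is bounded, which proves (3). \qed

\begin{lemma}\label{leaf}
There are $x_0\in\RR$, a leaf $\varphi$ met by $\gamma_{x_0}$, and
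$z,z'\in F$ such that
\begin{equation}\label{e5}
\delta_\Lambda(z)-\delta_\Lambda(z')=N(\Lambda,\varphi)
\end{equation}
for every transverse loop $\Lambda$ which meets $\varphi$ and meets only
leaves met by the paths $\gamma_x$, $x\in\RR$.
\end{lemma}

\bd We distinguish two cases.

\medskip\noindent
{\sc Case 1.} {\em For some $x_0\in\RR$, the path $\gamma_{x_0}$ meets
a bounded leaf $\varphi$.}

By Lemma \ref{close} some transverse loop meets $\varphi$, so $\varphi$
is not closed. To each limit set $L$ of $\varphi$ we attach a point of
$F$. If $L$ meets $F$, take a point of $L\cap F$. If not, $L$ is a
closed leaf by (c). Both of its sides meet $F$, by (c) and because $F$
is unbounded. In this case take a point of $F$ on the side not
containing $\varphi$.

Let $\Lambda$ be a transverse loop meeting $\varphi$. It avoids $L$, and
in the second case it lies on the same side of $L$ as $\varphi$. So
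$\delta_\Lambda$ has the same value on $L$ as at the attached point. By
(b), the two attached points, suitably ordered, satisfy (\ref{e5}).

\medskip\noindent
{\sc Case 2.} {\em All the leaves met by the paths $\gamma_x$,
$x\in\RR$, are unbounded.}

Take any $x_0\in\RR$ and the loop $\Lambda_0$ of Lemma \ref{close}. Put
$\Lambda_0$ in general position by sliding along the leaves, and extract
from it a simple transverse loop $\Lambda_1$. Let $\UU$ be the union of
the leaves meeting $\Lambda_1$. Each of them meets $\Lambda_1$ once, so
$\UU$ is an open annulus. Its complement in $S^2$ consists of two
disjoint continua, $X$ inside $\Lambda_1$ and $X'$ outside. There is a
point $z\in F\cap X$ by (c), and a point $z'\in F\cap X'$ because $F$ is
unbounded. Let $\varphi$ be any leaf in $\UU$. All the leaves in $\UU$
are met by $\gamma_{x_0}$, and hence are unbounded. So each of them has
one limit set in $X$, while the other lies in $X'$ and contains $\infty$.

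Let $\Lambda$ be a loop as in the statement. The leaves contained in $X$
are bounded, so $\Lambda$ avoids $X$, and $\delta_\Lambda$ is constant
on $X$. By (b), every leaf $\ell\subset\UU$ satisfies
$$N(\Lambda,\ell)=|\delta_\Lambda(z)|=:d.$$

We claim that $\Lambda\subset\UU$. If not, since $\Lambda$ meets $\UU$,
it meets a leaf $\ell'$ in the frontier of $\UU$. Choose leaves
$\ell_i\subset\UU$ passing through points which converge to a point of
$\ell'\cap\Lambda$. After passing to a subsequence, the points
$\ell_i\cap\Lambda_1$ converge to a point on a leaf $\ell\subset\UU$.
For large $i$, the leaf $\ell_i$ meets $\Lambda$ near each of the $d$
parameters at which $\ell$ does, and also near a parameter at which
$\ell'$ does. As $\ell\neq\ell'$, we get $N(\Lambda,\ell_i)\geq d+1$, a
contradiction.

Therefore $\Lambda$ avoids $X'$ as well, and $\delta_\Lambda$ is
constant on $X'$. Now (b) gives (\ref{e5}), after exchanging $z$ and
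$z'$ if necessary. \qed

\medskip
\noindent
{\sc Proof of Proposition \ref{pair}}. Take $x_0$, $\varphi$, $z$, $z'$
from Lemma \ref{leaf}, and $D$, $c$ from Lemma \ref{close}. We have
$\mu(D)>0$ since $x_0\in{\rm supp}(\mu)$. By Birkhoff's theorem, almost
every point of $D$ visits $D$ with positive frequency. So there are
$\kappa>0$ and a Borel set $D_0\subset D\cap\RR$ of positive measure on
which this frequency exceeds $\kappa$. Let $x\in D_0$, and let $n$ be
large with $f^n(x)\in D$. Then $\Lambda(x,n)$ meets $\varphi$ at least
$c\kappa n-1$ times, and (\ref{e5}) applies to it. In particular
$z\neq z'$. By Lemma \ref{close} (3), the proposition holds with
$a=c\kappa/2$. \qed

\section{Chains through a large disc}

\noindent
{\bf 4.1.} Chains are turned into fixed points by the following lemma of
Franks.

\begin{lemma}[\cite{F}, Proposition 1.3]\label{franks}
Let $h$ be an orientation preserving homeomorphism of the plane, and
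$U_0,\ldots,U_k=U_0$ $(k\geq1)$ open discs, any two of which are equal or
disjoint. Assume that $h(U_i)\cap U_i=\emptyset$, and that for each
$i<k$ some positive iterate of $U_i$ meets $U_{i+1}$. Then $h$ has a
fixed point.
\end{lemma}

The next proposition says that an orbit can gain winding around a pair
of fixed points only while it is outside a certain disc, and only at a
rate controlled by the fixed points of $f$. That rate does not depend on
the size of the disc, nor on the size of $\omega_{u,u'}$ away from $P$.

\begin{proposition}\label{disc}
Let $u,u'\in P$ be distinct, and let $J$ be a positive integer which is
not a value of $\omega_{u,u'}$ on $P\setminus\{u,u'\}$. Let
$B\subset B'$ be round open discs such that $f(B)\subset B'$ and
$u,u'\notin\Cl(B')$. Assume that $B$ contains a point $y\in P$ with
$\omega_{u,u'}(y)=0$. Then there is a constant $C$ such that
$$S_n\omega_{u,u'}(x)\leq 2J\,\#\{0\leq j<n\mid f^j(x)\notin B\}+C$$
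whenever $x$ and $f^n(x)$ lie in $B$.
\end{proposition}

\bd We work in the universal cover of $A(u,u')$, with the notation of
{\bf 2.1}. The shifted lift $h=T^{-J}\circ\tilde f$ has no fixed point,
by the choice of $J$ and because $\omega_{u,u'}(\infty)=0$. Let
$\tilde B\subset\tilde B'$ be lifts of $B\subset B'$. The lift
$\tilde y\in\tilde B$ of $y$ is fixed by $\tilde f$, so
$\tilde f(\tilde B)\subset\tilde B'$. The discs $B_k=T^k(\tilde B)$,
$k\in\Z$, are pairwise disjoint. Each is disjoint from its image under
$h$, since $h(B_k)\subset T^{k-J}(\tilde B')$.

Let $x\in B$ return to $B$ for the first time at time $\tau$, and let
$\tilde x$ be its lift in $\tilde B$. Define $\nu\in\Z$ by
$\tilde f^\tau(\tilde x)\in B_\nu$, and put $s=\nu-J\tau$. For every $k$
we have two kinds of transition for $h$. The translates of $\tilde x$
lead from $B_k$ to $B_{k+s}$ in $\tau$ steps. The translates of
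$\tilde y$ lead from $B_k$ to $B_{k-J}$ in one step. If $s\geq0$, then
$J$ transitions of the first kind followed by $s$ transitions of the
second kind form a closed chain, which Lemma \ref{franks} forbids.
Therefore $\nu<J\tau$.

If $\tau=1$, then $\nu=0$ because $\tilde f(\tilde B)\subset\tilde B'$.
If $\tau\geq2$, then $J\tau\leq2J(\tau-1)$. In both cases
\begin{equation}\label{e6}
\nu\leq2J(\tau-1).
\end{equation}
Now suppose that $x,f^n(x)\in B$, and add up (\ref{e6}) over the
successive returns until time $n$. The sum of the numbers $\tau-1$ is
the time spent outside $B$. The sum of the numbers $\nu$ differs from
$S_n\omega_{u,u'}(x)=\theta(\tilde f^n(\tilde x))-\theta(\tilde x)$ by at
most the oscillation of $\theta$ on $\tilde B$, which is finite. \qed

\medskip
\noindent
{\bf 4.2.} We can now prove Theorem \ref{main2}. The orientation
preserving elements of $G$ form a subgroup of index at most two, which
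is finitely generated if $G$ is. A bounded orbit of this subgroup gives
a bounded orbit of $G$. So we may assume that $G$ preserves the
orientation. The set of wild fixed points is compact and $G$-invariant,
so we may assume that it is empty. The set $P$ is nonempty by Brouwer's
theorem.

Suppose that all the $G$-orbits in $P$ are unbounded. By Proposition
\ref{weakP2}, or by (P2), the hypothesis of Proposition \ref{pair} is
satisfied. Fix $z$, $z'$, $D$, $D_0$ and $a$ as given there. The
function $\omega_{z,z'}$ is bounded on $P\setminus\{z,z'\}$, by
(\ref{e1}), (\ref{e2}) and the absence of wild fixed points. Fix a
positive integer $J$ larger than all its values there. Then choose
$\varepsilon>0$ such that
\begin{equation}\label{e7}
a\,(\mu(D_0)-\varepsilon)>2J\varepsilon.
\end{equation}

Let $B$ be a round open disc with $\mu(\R^2\setminus B)<\varepsilon$
which contains a point $y\in P$, and let $B'$ be a round open disc
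containing $B\cup f(B)$. By Lemma \ref{escape} and (\ref{e2}), there is
$w\in G$ such that $u=w^{-1}(z)$ and $u'=w^{-1}(z')$ lie outside
$\Cl(B')$, and $\omega_{z,z'}(w(y))=0$. By (\ref{e3}), we have
$\omega_{u,u'}=\omega_{z,z'}\circ w$ on $P\setminus\{u,u'\}$. Hence
$\omega_{u,u'}(y)=0$, and $J$ is not a value of $\omega_{u,u'}$ on this
set. So Proposition \ref{disc} applies to $u$, $u'$, $B$ and $B'$.

Put $E=B\cap w^{-1}(D_0)$. Since $w$ preserves $\mu$, we have
$\mu(E)\geq\mu(D_0)-\varepsilon$. Let $\sigma(x)$ be the frequency with
which the forward orbit of $x$ lies outside $B$. It exists almost
everywhere, and its integral is less than $\varepsilon$.

Almost every $x\in E$ returns to $E$ infinitely often. At such a return
time $n$, the point $f^n(w(x))=w(f^n(x))$ lies in $D$. By (\ref{e3}),
$$S_n\omega_{u,u'}(x)=S_n\omega_{z,z'}(w(x))-b(f^n(x))+b(x),$$
and $b$ is bounded on $B$. As $n\to\infty$ through these times,
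Proposition \ref{pair} bounds the left-hand side from below by
$an-O(1)$, and Proposition \ref{disc} bounds it from above by
$2J\sigma(x)n+o(n)$. Thus $a\leq2J\sigma$ almost everywhere on $E$.
Integrating over $E$, we obtain
$$a\,(\mu(D_0)-\varepsilon)\leq 2J\int\sigma\,d\mu<2J\varepsilon,$$
contrary to (\ref{e7}).

Hence some $G$-orbit in $P$ is bounded, and its closure is the compact
set required in Theorem \ref{main2}. \qed

\section{Common fixed points}

We use the following result. The abelian case is Theorem 1.2 of
\cite{FHP}, and the nilpotent case is proved in \cite{R}.

\begin{theorem}[\cite{FHP}, \cite{R}]\label{compact}
A finitely generated nilpotent group of orientation preserving $C^1$
diffeomorphisms of $\R^2$ which leaves invariant a nonempty compact set
has a global fixed point.
\end{theorem}

\noindent
{\sc Proof of Theorem \ref{main}}. Let $\mu$ be the invariant measure,
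and $G$ the group generated by $f_1,\ldots,f_n$. If $\mu(\Fix(f_i))=1$
for all $i$, then almost every point is a common fixed point. Otherwise
choose $f=f_i$ with $\mu(\Fix(f))<1$. It has no wild fixed point by
Lemma \ref{C1}. Theorem \ref{main2} gives a nonempty compact
$G$-invariant set, and Theorem \ref{compact} a common fixed point. \qed

\medskip\noindent
{\sc Proof of Corollary \ref{c1}}. We may assume that the group is
nontrivial. Then its centre contains an element $f$ other than the
identity. The complement of $\Fix(f)$ is a nonempty open set, so it has
positive measure. Apply Theorems \ref{main2} and \ref{compact}. \qed

\medskip\noindent
{\sc Proof of Corollary \ref{c2}}. The invariant disc is diffeomorphic
to $\R^2$, and the normalized area is an invariant probability measure
of full support on it. Apply Corollary \ref{c1} to the group of
restrictions to the disc. \qed

\section{Appendix: linking numbers of $C^1$ diffeomorphisms}

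The following local form of (P1) is well known; compare Proposition 1.7
of \cite{BLFM}.

\begin{lemma}\label{C1}
If $f$ is a $C^1$ diffeomorphism near a fixed point $z$, then $z$ is not
wild.
\end{lemma}

\bd Let $L=Df(z)$, and join the identity to $L$ by linear maps. Then
$W_L(p,q)$ is a continuous function of the direction of $p-q$, and hence
is bounded. For $p\neq q$ in a small round disc $U$ centred at $z$, we
have
$$|f(p)-f(q)-L(p-q)|\leq\tfrac12|L(p-q)|.$$
So $W_f(p,q)-W_L(p,q)$ is within $1/4$ of an integer. The set of pairs
of distinct points of $U$ is connected, so this integer does not depend
on the pair. Thus $W_f$ is bounded on these pairs. \qed

\end{document}
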